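\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Snowflakes and minimal spaces for looking down]{Snowflakes are not minimal for looking down, but minimal spaces exist in every dimension}
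\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a snowflaked BPI space of dimension at least one is never minimal for looking down, even after taking its product with an arbitrary BPI space. The bound on the dimension is optimal. Joseph and Rajala had treated products of snowflaked lines.

We also construct a minimal BPI space in every real dimension $\alpha>0$. Hence minimal spaces need not be rectifiable, which answers a question of Li and Schul. For $\alpha\geq1$, this space is a Lipschitz image of every compact Ahlfors regular snowflake of dimension $\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A BPI space is an Ahlfors regular metric space whose balls all resemble one another: after rescaling, any two of them have biLipschitz equivalent subsets of substantial measure. David and Semmes \cite{DS} ordered the BPI spaces of a given dimension by declaring that $X$ \emph{looks down} on $Y$ when a Lipschitz map sends part of $X$ onto a set of positive measure in $Y$. They asked which spaces are minimal for this order (the definitions are in Section \ref{preli}).

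Euclidean spaces are minimal, by Kirchheim's theorem \cite{Ki}. Le Donne, Li and Rajala \cite{LLR} showed that the Heisenberg group is not. Joseph and Rajala \cite{JR} showed that $(\R^N,\sum_k|x_k-y_k|^{s_k})$, with $0<s_k\leq 1$, is not minimal unless every $s_k$ equals $1$. More recently, Li and Schul \cite{LS} proved that every unrectifiable Ahlfors regular space has a subset carrying a Lipschitz map with image of positive measure and no biLipschitz piece; for snowflakes this was in \cite{LLR}. As they point out, this does not decide minimality, and they ask whether the rectifiable BPI spaces are the only minimal ones.

We call $(X,d)$ a \emph{snowflake} if $d$ is biLipschitz equivalent to $\varrho^s$ for some distance $\varrho$ and some $s\in(0,1)$. Our first result extends the theorem of Joseph and Rajala to all snowflakes of dimension at least one, with an arbitrary extra factor.

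\begin{theorem}\label{A}
Let $X$ be a BPI space of dimension $\alpha\geq1$ which is a snowflake. Then $X$ is not minimal for looking down. Neither is $Z\times X$, for any BPI space $Z$ such that $Z$ and $X$ are both bounded or both unbounded.
\end{theorem}

One recovers \cite{JR} by taking for $X$ the product of the lines with $s_k<1$ and for $Z$ the product of the others. The second result gives a negative answer to the question of Li and Schul, in every non-integer dimension.

\begin{theorem}\label{B}
For every real number $\alpha>0$ there is a compact BPI space $E_\alpha$ of dimension $\alpha$ which is minimal for looking down. The middle-third Cantor set is also minimal.
\end{theorem}

If $\alpha$ is an integer, $E_\alpha$ is a cube. If $\alpha<1$, it is an ultrametric Cantor set, hence a snowflake, so the bound $\alpha\geq1$ in Theorem \ref{A} is optimal. In the other cases $E_\alpha$ is a variant of Laakso's spaces \cite{La} built over a cube of dimension $\lfloor\alpha\rfloor$; related constructions appear in \cite{CK,KS}. The link between the two theorems is the following.

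\begin{theorem}\label{C}
Every Ahlfors regular snowflake $X$ of dimension $\alpha\geq1$ has a compact subset that admits a Lipschitz map onto $E_\alpha$. If $X$ is compact, the subset can be taken to be $X$.
\end{theorem}

Applying this to $(X,\varrho^{q/n})$ gives H\"older surjections with the best possible exponent.

\begin{coro}\label{holder}
If $(X,\varrho)$ is compact and Ahlfors regular of dimension $q$, and $n>q$ is an integer, then there is a $(q/n)$-H\"older map of $X$ onto $[0,1]^n$.
\end{coro}

When $X$ is a cube this is a problem of Arnold, solved by Badger and Palmer \cite{BP} and by Shchepin \cite{Sh}. Exponents below $q/n$ follow from work of Keleti, M\'ath\'e and Zindulka \cite{KMZ}. The closest precedent for Theorem \ref{B} concerns self-similar sets with the strong separation condition. Balka and Keleti \cite{BK} proved that a Lipschitz surjection from a homogeneous such set of dimension less than one onto another such set of the same dimension forces biLipschitz equivalence; see \cite{RX,Ga} for extensions. In Theorem \ref{B} the target is an arbitrary BPI space and the dimension is unrestricted.

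We do not know whether an unrectifiable minimal space exists in some integer dimension $n\geq2$. Dimension one is covered by Corollary \ref{dimone}.

The proofs go as follows. The space $E_\alpha$ is a quotient of $[0,1]^n\times\Sigma$, where $n=\lfloor\alpha\rfloor$ and $\Sigma$ is a Cantor set of dimension less than one. If $E_\alpha$ looks down on $Y$, a blow-up produces a smaller semi-distance on $E_\alpha$, modelled on $Y$, for which the projection to $[0,1]^n$ is still Lipschitz. The fibres are too small to contain long chains, so at each scale they fall into clusters of boundedly many cylinders. Regrouping these clusters into families of exactly equal measure gives a map back to $E_\alpha$.

For Theorem \ref{C} we do not use the shortcuts of \cite{LLR,JR}. We build the map scale by scale. At each step a random perturbation spreads the measure exactly evenly on average, and the Lov\'asz local lemma provides an outcome that is nearly even everywhere. The snowflake exponent pays for the steepness of the perturbations.

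Section \ref{preli} collects definitions and a blow-up lemma. The spaces $E_\alpha$ are constructed in Section \ref{construction} and shown to be minimal in Section \ref{minimal}. Theorem \ref{C} is proved in Section \ref{onto} and Theorem \ref{A} in Section \ref{conclusion}.

\section{Preliminaries}\label{preli}

We write $|\cdot|$ for the sup norm of $\R^n$, and products carry the maximum of the distances. A \emph{$\delta$-chain} is a finite sequence whose consecutive points are at distance at most $\delta$. The \emph{$\delta$-components} of a set are the classes of points that can be joined by $\delta$-chains inside it. If $d$ is a semi-distance on $K$, then $K/d$ is the associated metric space.

A complete metric space $X$ is \emph{Ahlfors regular of dimension $\alpha>0$} if it carries a Borel measure giving each ball of radius $r\leq\diam X$ a mass comparable to $r^\alpha$. The Hausdorff measure $\HH^\alpha$ is then such a measure.

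\begin{definition}[BPI space]
An Ahlfors regular space $(X,d)$ of dimension $\alpha$ is \emph{BPI} if there are $C,\theta>0$ with the following property. For any balls $B(x,r)$ and $B(y,t)$ with $r,t\leq\diam X$, some closed set $A\subset B(x,r)$ with $\HH^\alpha(A)\geq\theta r^\alpha$ admits a $C$-biLipschitz map $(A,d/r)\to(B(y,t),d/t)$.
\end{definition}

\begin{definition}[Looking down]
For BPI spaces $X,Y$ of dimension $\alpha$, we say that $X$ \emph{looks down} on $Y$, and write $X\succeq Y$, if there are a closed set $A\subset X$ and a Lipschitz map $f:A\to Y$ with $\HH^\alpha(f(A))>0$. The space $X$ is \emph{minimal} if $X\succeq Y$ implies $Y\succeq X$ for every BPI space $Y$.
\end{definition}

This is the notion of minimality used in \cite{LLR,JR,LS}. In \cite{DS} one asks for more, namely that $Y$ be BPI equivalent to $X$. Theorem \ref{A} holds a fortiori for that notion, but we do not claim Theorem \ref{B} for it.

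A \emph{weak tangent} of $(Y,d)$ is a pointed Gromov--Hausdorff limit of spaces $(Y,d/\lambda_i,y_i)$ with $\lambda_i\to0$. We rely on the following known results.

\begin{proposition}\label{facts}\leavevmode
\begin{enumerate}
\item \cite[Chapters 9 and 11]{DS} The relation $\succeq$ is transitive. A weak tangent $Y'$ of a BPI space $Y$ is an unbounded BPI space, and $Y\succeq Y'\succeq Y$.
\item \cite[Section 3]{JR} The product of two BPI spaces, both bounded or both unbounded, is a BPI space. Its Hausdorff measure is comparable to the product of the Hausdorff measures.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{covers}
Let $(X,\varrho)$ be Ahlfors regular of dimension $q$ and let $\mu=\HH^q$. There are constants $C_0,\gamma>0$ and a bounded Borel set $X_0\subset X$ of positive measure, dense if $X$ is compact, such that the following hold for all small $\delta>0$.
\begin{enumerate}
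\item \cite[Theorem 11]{Ch} $X_0$ has a finite Borel partition into \emph{cubes} $P$, of positive measure and diameter at most $\delta$, such that for all $t>0$
\[\mu\{x\in P:\varrho(x,X_0\setminus P)\leq t\delta\}\leq C_0t^\gamma\mu(P).\]
\item \cite[Theorem 1.1]{LR}, \cite[Proposition 2.5]{LSc} If $n$ is an integer with $q<n+1$, then $X_0=U_0\cup\dots\cup U_n$, where each $U_i$ is a union of pieces of diameter at most $C_0\delta$ and at mutual distances at least $\delta$.
\end{enumerate}
\end{proposition}

Here $X_0$ is obtained from $X$ if $X$ is compact, and from one of Christ's cubes otherwise, by removing a null set. The second statement is the bound of the Nagata dimension by the Assouad dimension.

We shall also use the Lov\'asz local lemma \cite{EL}. Suppose that each of finitely many events has probability at most $1/(4N)$, where $N\geq1$, and is independent of the family of all the others except at most $N$ of them. Then with positive probability none occurs.

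\begin{definition}
Let $d$ be a semi-distance on a compact metric space $(K,D)$.
\begin{enumerate}
\item It is a \emph{blow-up} of a space $Y$ if it is the uniform limit of functions $d_Y(g_i(p),g_i(q))/\lambda_i$, for some maps $g_i:K\to Y$ and some $\lambda_i\to0$.
\item It is \emph{$M$-regular} if $d\leq D$ and if, for every $t>0$, each set that is $t$-separated for $D$ and has $d$-diameter less than $t$ has at most $M$ points.
\end{enumerate}
\end{definition}

Both properties pass to uniform limits. If $d\leq D$ is a blow-up of an Ahlfors regular space $Y$, then $K/d$ embeds isometrically in a weak tangent of $Y$. The next lemma is a version of the construction of regular weak tangent maps in \cite[Chapter 12]{DS}.

\begin{lemma}\label{blowup}
Let $X\succeq Y$ and let $(K,D)$ be compact. Suppose that, for some $c>0$, every ball of $X$ of small radius $r$ contains the image of $K$ under a similitude with ratio in $[cr,r]$. Then $K$ carries an $M$-regular blow-up of $Y$, for some $M$.
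\end{lemma}

\begin{proof}
Let $f:A\to Y$ be $L$-Lipschitz with $\HH^\alpha(f(A))>0$. We may take $A$ compact. Choose a Borel set $A_0\subset A$ that $f$ maps bijectively onto $f(A)$, and put $\m(F)=\HH^\alpha(f(F\cap A_0))$. This is a nonzero Borel measure carried by $A$, and $\m\leq L^\alpha\HH^\alpha$. Let $x$ be a Lebesgue point of its density at which the density is positive. Take similitudes $\iota_i:K\to B(x,1/i)$ with ratios $r_i\in[c/i,1/i]$. There is $c_1>0$ such that, for each $t>0$ and all sufficiently large $i$,
\begin{equation}\label{lebesgue}
\m\big(B(\iota_i(p),tr_i)\big)\geq c_1(tr_i)^\alpha\qquad\text{for all }p\in K.
\end{equation}
In particular $\dist(\iota_i(p),A)=o(r_i)$ uniformly in $p$. Let $g_i(p)$ be the image under $f$ of a point of $A$ closest to $\iota_i(p)$. The semi-distances $d_Y(g_i(p),g_i(q))/(Lr_i)$ are at most $D(p,q)+o(1)$, so a subsequence converges uniformly to a semi-distance $d\leq D$.

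Suppose that $p_1,\dots,p_N$ are $t$-separated for $D$ and form a set of $d$-diameter less than $t$. The balls $B(\iota_i(p_k),tr_i/2)$ are disjoint, and for large $i$ their images under $f$ lie in one ball of radius $2Ltr_i$. By \eqref{lebesgue}, $Nc_1(t/2)^\alpha\leq C(2Lt)^\alpha$, which bounds $N$.
\end{proof}

\section{Construction of the spaces $E_\alpha$}\label{construction}

Fix integers $n\geq0$ and $m\geq1$ and a real number $\ell\geq3$ with $m<\ell$. Write $m=\ell^\beta$, so that $0\leq\beta<1$, and assume that $\alpha=n+\beta$ is positive.

\subsection{Boxes and rooms}
Define finite sets $V_0\subset V_1\subset\cdots\subset[0,1]$ as follows. Start with $V_0=\{0,1\}$. To get $V_j$, cut each interval determined by $V_{j-1}$, from left to right, into pieces of length $\ell^{-j}$, except that the last piece has length in $[\ell^{-j},2\ell^{-j})$. There are always at least three pieces. We take intervals closed on the left and open on the right, unless they end at $1$.

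A \emph{box} of level $j\geq0$ is a product of $n$ intervals determined by $V_j$. A \emph{room} of level $j\geq1$ is a product of $n$ intervals of the subdivision of $[0,1]$ by $V_j\setminus V_{j-1}$. Rooms are labelled by their level. Each side of a room of level $j$ has length at most $4\ell^{-j}$ and has at most one point of $V_{j-1}$ in its interior. A box of level $j$ lies in a single room of level $i$, for each $i\leq j$. For $x\in[0,1]^n$ put
\[w_j(x)=\min\big\{\ell^{-j},\ \dist(x_1,V_j\setminus V_{j-1}),\dots,\dist(x_n,V_j\setminus V_{j-1})\big\}.\]
This function is $1$-Lipschitz, and
\begin{equation}\label{walls}
w_j(x)\leq|x-y|\quad\text{if $x$ and $y$ lie in different rooms of level $j$.}
\end{equation}

\subsection{The distance}
Let $\Sigma=\{1,\dots,m\}^\N$ and $\Omega=[0,1]^n\times\Sigma$. Let $\nu$ be the product of Lebesgue measure and the uniform measure on $\Sigma$. Set
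\[D\big((x,a),(y,b)\big)=\max\Big\{|x-y|,\ \sup_{j:\,a_j\neq b_j}\max\big(w_j(x),w_j(y)\big)\Big\}.\]
This is a continuous semi-distance on $\Omega$: it is the pull-back of the sup norm by the map $(x,a)\mapsto(x,(w_j(x)e_{a_j})_{j\geq1})$, where $e_1,\dots,e_m$ is the standard basis of $\R^m$. We define the compact space
\[E=E(n,m,\ell)=\Omega/D,\]
and regard functions and semi-distances on $E$ as defined on $\Omega$. Note that $E(n,1,\ell)=[0,1]^n$, and that $E(0,2,3)$ is biLipschitz equivalent to the middle-third Cantor set.

For a word $u$ of length $j$, let $[u]\subset\Sigma$ be its cylinder. A \emph{sheet} of level $j$ is a set $S=R\times[u]$, with $R$ a box of level $j$. The sheets of level $j$ partition $\Omega$, and
\begin{equation}\label{sheetsize}
\diam_DS\leq2\ell^{-j},\qquad \ell^{-j\alpha}\leq\nu(S)\leq2^n\ell^{-j\alpha}.
\end{equation}
The sheet is a \emph{tile} if all sides of $R$ have length exactly $\ell^{-j}$. The cutting rule is invariant under scaling. So if $x_0$ is the lowest corner of $R$, then $w_{j+i}(x_0+\ell^{-j}x)=\ell^{-j}w_i(x)$ for $i\geq1$, and
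\begin{equation}\label{iota}
\iota(x,a)=(x_0+\ell^{-j}x,\,ua)
\end{equation}
is a similitude of ratio $\ell^{-j}$ from $(\Omega,D)$ onto the closure of the tile. Every sheet of level $j$ contains the closure of a tile of level $j+1$.

\begin{lemma}\label{count}
If $r\geq\ell^{-j}$, a set of $D$-diameter at most $r$ meets at most $C(r\ell^j)^\beta$ of the sets $[0,1]^n\times[u]$ with $u$ of length $j$. Here $C=C(n,m)$.
\end{lemma}

\begin{proof}
There are $\ell^{j\beta}$ words in all, so we may assume $r<1/2$. Let $k\leq j$ be the largest integer with $\ell^{-k}>2r$, and fix $(x,a)$ in the set. If $(y,b)$ is also in the set and $a_i\neq b_i$ with $i\leq k$, then $w_i(x)\leq r$. Thus some coordinate of $x$ is within $r$ of $V_i\setminus V_{i-1}$. Each coordinate is within $r$ of at most one point of $V_k$, so this happens for at most $n$ values of $i$. The number of words is therefore at most $m^{n+j-k}\leq m^{n+1}(2r\ell^j)^\beta$.
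\end{proof}

\begin{proposition}\label{BPI}
$E$ is a BPI space of dimension $\alpha$. Every ball of radius $r\leq1$ contains a copy of $E$ scaled by a ratio in $[r/(2\ell^2),r]$.
\end{proposition}

\begin{proof}
A ball of radius $r$ contains the sheet of its centre at the first level $j$ with $2\ell^{-j}<r$, hence a closed tile of level $j+1$. This gives the second claim and the lower bound for the $\nu$-measure of the ball. By Lemma \ref{count}, that measure is at most $(2r)^n\cdot m^{-j}\cdot C(2r\ell^j)^\beta\leq C'r^\alpha$. So $E$ is Ahlfors regular, and the similitudes between tiles show that it is BPI.
\end{proof}

Given $\alpha>0$, we set $E_\alpha=E(\lfloor\alpha\rfloor,m,\ell)$, where $m$ and $\ell\geq2000$ are chosen once and for all in terms of $\beta=\alpha-\lfloor\alpha\rfloor$ so that $m=\ell^\beta$. This is possible: take $m=1$ if $\beta=0$, and otherwise take $m$ large and $\ell=m^{1/\beta}$.

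\section{The spaces $E_\alpha$ are minimal for looking down}\label{minimal}

Theorem \ref{B} is a special case of the following statement.

\begin{theorem}\label{Emin}
Every space $E=E(n,m,\ell)$ of Section \ref{construction} is minimal for looking down.
\end{theorem}

Let $Y$ be a BPI space with $E\succeq Y$. By Lemma \ref{blowup} and Proposition \ref{BPI}, there is $M$ such that the set $\DD$ of $M$-regular blow-ups of $Y$ on $E$ is not empty. This set is compact for uniform convergence. It is also stable under \emph{zooming}, that is, under replacing $d$ by $\ell^jd(\iota(\cdot),\iota(\cdot))$ with $\iota$ as in \eqref{iota}.

\subsection{The projection to the cube survives}
The first lemma is a differentiation argument in the spirit of \cite{Ki}.

\begin{lemma}\label{base}
There are $d\in\DD$ and $C>0$ such that $|x-y|\leq Cd((x,a),(y,b))$ on $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
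We may assume $n\geq1$. For $d\in\DD$, let $H(d)$ be the vector space of linear forms $\xi$ on $\R^n$ such that $(x,a)\mapsto\xi(x)$ is Lipschitz for $d$. Choose $d$ with $\dim H(d)$ maximal. Suppose that this dimension is less than $n$, and take $v\neq0$ annihilated by $H(d)$.

Consider a segment in direction $v$ in the interior of one of the cubes $[0,1]^n\times\{a\}$. Since $d$ is $M$-regular, it does not vanish identically on this segment. So for a point $p$ of the segment, $\varphi=d(p,\cdot)$ is not constant on it. By continuity, $\varphi$ is not constant on any nearby parallel segment either. By the theorems of Rademacher and Fubini, the differential $\nabla\varphi$ in the variable $x$ exists $\nu$-almost everywhere, and $\nabla\varphi(v)\neq0$ on a set of positive measure.

By martingale convergence we can find a linear form $\xi$ with $\xi(v)\neq0$, and sheets of every level $j$ over which the mean of $\|\nabla\varphi-\xi\|$ tends to $0$. By \eqref{sheetsize}, the same holds over tiles of level $j+1$ contained in them. Zoom $d$ on these tiles, and rescale $\varphi$ in the same way after subtracting constants. A subsequence converges to some $d_\infty\in\DD$ and to a function
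\[\varphi_\infty(x,a)=\xi(x)+\psi(a)\]
which is $1$-Lipschitz for $d_\infty$, hence for $D$. If $a$ and $b$ differ only in the $i$-th digit, then $D((x,a),(x,b))=0$ whenever $w_i(x)=0$, so $\psi(a)=\psi(b)$. Being continuous, $\psi$ is constant. Thus $\xi\in H(d_\infty)$. Zooming does not increase the Lipschitz constants of linear forms, so also $H(d)\subset H(d_\infty)$. This contradicts maximality.
\end{proof}

We fix such a $d$ for the rest of the section.

\subsection{Clusters}
Let $Q$ be a room of level $j$. Join two words $u,u'$ of length $j$ if the $d$-distance between $Q\times[u]$ and $Q\times[u']$ is at most $\ell^{-j}$. The connected components of this graph are the \emph{$Q$-clusters}. The next lemma is where $\beta<1$ is used.

\begin{lemma}\label{clusters}
There is $M_1$ such that, for every room $Q$, each $Q$-cluster has at most $M_1$ elements.
\end{lemma}

\begin{proof}
Let $\CC$ be a cluster with $N$ elements. The set $\bigcup_{u\in\CC}Q\times[u]$ has $d$-diameter less than $t=6N\ell^{-j}$. Since $d$ is $M$-regular, it is covered by $M$ sets of $D$-diameter at most $2t$. Lemma \ref{count} gives $N\leq CM(12N)^\beta$.
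\end{proof}

We write $\one=(1,\dots,1)$.

\begin{lemma}\label{split}
There is an integer $L\geq1$ with the following property. For $1\leq p\leq(2m)^n$, every finite family of vectors of $\{0,\dots,M_1\}^p$ with sum $mL\one$ can be split into $m$ subfamilies, each with sum $L\one$.
\end{lemma}

\begin{proof}
We may ignore zero vectors. Call a family \emph{balanced} if its sum is a multiple of $\one$. A family is described by the multiplicities of finitely many possible vectors. By Dickson's lemma, there are only finitely many minimal nonempty balanced families. Their sums are therefore of the form $\tau\one$ with $1\leq\tau\leq\tau_0$, for some $\tau_0$. Put $L=\tau_0\cdot\tau_0!$.

A family with sum $mL\one$ is a disjoint union of minimal balanced families. For each $\tau$, gather those with sum $\tau\one$ into bundles with sum $\tau_0!\,\one$, as long as this is possible. What remains has sum $L'\one$, where $L'<L$ and $\tau_0!$ divides $L'$. Complete the remainder with bundles to form the first subfamily, and share the other bundles equally among the other subfamilies.
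\end{proof}

\subsection{The map back to $E$}

\begin{proposition}\label{back}
There is a Lipschitz map from a compact subset of $E/d$ to $E$ whose image contains a tile.
\end{proposition}

\begin{proof}
If $m=1$ this is Lemma \ref{base}. Otherwise choose $k$ with $m^k\geq L$ and a tile $R_0\times[b^0]$ of level $k$. Let $F$ be the union of $L$ distinct sheets of level $k$ over the box $R_0$. We construct functions $b_j:F\to\{1,\dots,m\}$, equal to the constant $b^0_j$ for $j\leq k$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every room $Q$ of level $j$ and every $Q$-cluster $\CC$, the function $b_j$ is constant on $F\cap\bigcup_{u\in\CC}Q\times[u]$.
\item If $j\geq k$, if $R\subset R_0$ is a box of level $j$, and if $b$ is a word of length $j$ extending $b^0$, then $(b_1,\dots,b_j)=b$ on exactly $L$ of the sheets $R\times[u]$ of level $j$ contained in $F$.
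\end{enumerate}
Note that (a) makes $b_1,\dots,b_j$ constant on each sheet of level $j$ in $F$. Both properties hold up to level $k$.

Assume that they hold up to a level $j\geq k$, and let $Q$ be a room of level $j+1$ that meets $R_0$. Call a level $i\leq j$ \emph{active} if $Q$ meets more than one room of level $i$. Each side of $Q$ has at most one point of $V_j$ in its interior. So there are at most $n$ active levels, and $Q$ meets at most $2^n$ boxes of level $j$.

If $i$ is not active, then $Q$ lies in a room $Q_i$ of level $i$, and the words of a $Q$-cluster, truncated to length $i$, lie in a single $Q_i$-cluster. By (a), each $Q$-cluster that meets $F$ thus determines the values of all the $b_i$ with $i$ inactive. We call this list of values its \emph{type}.

Fix a type. Let $I$ be the set of pairs $(R,b)$, where $R\subset R_0$ is a box of level $j$ meeting $Q$, and $b$ is a word of length $j$ which extends $b^0$ and whose inactive digits are those of the type. Then $\#I\leq(2m)^n$. To each $Q$-cluster $\CC$ of this type attach the vector of $\{0,\dots,M_1\}^I$ with entries
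\[v_\CC(R,b)=\#\big\{u\in\CC:\ R\times[u]\subset F\text{ and }(b_1,\dots,b_j)=b\text{ on }R\times[u]\big\}.\]
By (b), the sum of these vectors is $mL\one$. Lemma \ref{split} divides the clusters into $m$ families, and over $Q$ we let $b_{j+1}$ be the index of the family. Doing so for all rooms and types defines $b_{j+1}$ and gives (a). It also gives (b), because a box of level $j+1$ lies in one room of level $j+1$ and one box of level $j$.

Now set $\Phi(x,a)=(x,(b_j(x,a))_{j\geq1})$ on $F$. Let $p=(x,a)$ and $p'=(y,a')$ be points of $F$ with $b_j(p)\neq b_j(p')$. If $x$ and $y$ are in different rooms of level $j$, then $w_j(x)$ and $w_j(y)$ are at most $|x-y|\leq Cd(p,p')$, by \eqref{walls} and Lemma \ref{base}. If they are in the same room, then (a) gives $d(p,p')>\ell^{-j}\geq\max(w_j(x),w_j(y))$. Together with Lemma \ref{base}, this shows that $\Phi$ is Lipschitz from $d$ to $D$.

By (b), the image of $\Phi$ meets every sheet contained in $R_0\times[b^0]$. The extension of $\Phi$ to the closure of $F$ in $E/d$ has compact image, and this image therefore contains the tile.
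\end{proof}

\begin{proof}[Proof of Theorem \ref{Emin}]
The space $E/d$ embeds isometrically in a weak tangent $Y'$ of $Y$. Proposition \ref{back} gives $Y'\succeq E$, and Proposition \ref{facts} gives $Y\succeq E$.
\end{proof}

\section{Lipschitz maps from snowflakes onto $E_\alpha$}\label{onto}

In this section we prove Theorem \ref{C}, so $n\geq1$ and $\ell\geq2000$. Let the distance of $X$ be comparable to $\varrho^s$, with $0<s<1$. All distances in $X$ are now measured with $\varrho$, for which $X$ is Ahlfors regular of dimension $s\alpha<n+1$. We replace $X$ by the set $X_0$ of Proposition \ref{covers} and normalise its measure so that $\mu(X)=1$. We still have $\mu(B(x,\delta))\leq C\delta^{s\alpha}$. It suffices to construct an $s$-H\"older map $X\to E$ with dense image, since such a map extends to the compact closure.

\subsection{Sections and neighbours}
A \emph{section} of level $j$ is a rule $\sigma$ assigning a digit to each room of level at most $j$. For $y\in[0,1]^n$, let $\sigma[y]$ be the sheet $R\times[u]$ of level $j$ such that $y\in R$ and $u_i$ is the digit of the room of level $i$ containing $y$. We say that $\sigma$ \emph{contains} these sheets. Two boxes \emph{touch} if their closures meet. Two distinct sheets of level $j$ are \emph{neighbours}, written $S\sim S'$, if their boxes touch and some section contains both.

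Two touching boxes of level $j$ lie in the same room of level $i$ for all but at most $n$ levels $i\leq j$. For the exceptional levels, $w_i$ vanishes where their closures meet. Hence a sheet has at most $N=(3m)^n$ neighbours, and neighbours are at $D$-distance zero.

\begin{lemma}\label{connected}
If a family of sheets of level $j$ is connected for $\sim$, then so is the family of all sheets of level $j+k$ contained in them.
\end{lemma}

\begin{proof}
It is enough to treat $k=1$. A box $R$ of level $j$ contains at least two boxes of level $j+1$. Two distinct ones $R',R''$ lie in different rooms of level $j+1$, so if they touch, then $R'\times[uc']\sim R''\times[uc'']$ for all digits $c',c''$. This connects the sheets inside $R\times[u]$. Given two neighbours of level $j$, choose touching boxes of level $j+1$ in their boxes and append the same digit to both words. The resulting sheets are neighbours.
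\end{proof}

A \emph{flow} of level $j$ is an antisymmetric function $\phi$ on pairs of neighbours of level $j$. Its divergence is $\dv\phi(S)=\sum_{S'\sim S}\phi(S,S')$.

\subsection{Approximations}
Let $\delta_*>0$ be a small number to be chosen. To the level $j$ we associate the two scales $r=\ell^{-j}$ in $E$ and $\delta=\delta_*r^{1/s}$ in $X$.

\begin{definition}
An \emph{approximation of level $j$} consists of a map $h:X\to[0,1]^n$ and a Borel family $(\sigma_x)_{x\in X}$ of sections of level $j$ such that, with $S(x)=\sigma_x[h(x)]$ and $X_S=\{x:S(x)=S\}$:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $h$ is $(r/\delta)$-Lipschitz;
\item if $\varrho(x,x')\leq\delta$, then $\sigma_x$ and $\sigma_{x'}$ agree on every room that meets $\overline B(h(x),r)$;
\item there is a flow $\phi$ with $|\phi|\leq r^\alpha/(10N)$ such that $\mu(X_S)=\nu(S)+\dv\phi(S)$ for every sheet $S$ of level $j$.
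\end{enumerate}
\end{definition}

Since boxes have sides at least $r$, (A1) and (A2) imply
\begin{equation}\label{near}
\varrho(x,x')\leq\delta\quad\Longrightarrow\quad S(x)=S(x')\ \text{ or }\ S(x)\sim S(x').
\end{equation}
From (A3) and \eqref{sheetsize} we get $\frac9{10}r^\alpha\leq\mu(X_S)\leq(2^n+1)r^\alpha$. A constant map is an approximation of level $0$.

\begin{proposition}\label{step}
There are $k\in\N$ and $\delta_*>0$ with the following property. For every approximation of any level $j$ there is an approximation of level $j+k$ whose sheet $\tilde S(x)$, for each $x$, lies in a sheet of level $j$ at most two steps away from $S(x)$ in the graph of neighbours.
\end{proposition}

\begin{proof}
Put $\Lambda=\ell^k$. The scales of level $j+k$ are $\tilde r=r/\Lambda$ and $\tilde\delta=\delta\Lambda^{-1/s}$. We shall choose parameters $\eta,\Lambda,\varepsilon,\delta_*$ in this order. The constants $C$ depend only on $X,n,m,\ell$, and not on these parameters or on $j$. Put $\rho=\delta/100$.

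Steps 1 to 4 define a random pair $(\tilde h,\tilde\sigma)$ which satisfies (A1) and (A2), and gives each sheet the right measure on average. Step 5 selects an outcome satisfying (A3).

\medskip\noindent\emph{Step 1: a perturbation that oscillates along chains.}
Take a maximal $\rho$-separated set in $X$ and a partition of unity $(\chi_p)$ indexed by it. We ask that $\chi_p$ be $(C/\delta)$-Lipschitz and vanish outside $B(p,2\rho)$, so that at most $C$ of these functions are nonzero at any point. Let $\xi_p$ be independent and uniform in $[-1,1]^n$, and put $\xi=\sum_p\chi_p\xi_p$. Then $\xi$ is $(C/\delta)$-Lipschitz. For each $x$, the law of $\xi(x)$ has density at most $C$, because some $\chi_p(x)$ is at least $1/C$.

Apply Proposition \ref{covers}(2) at the scale $\rho_1=\delta/A$, with $A$ so large that $2(C_0+1)\rho_1\leq\rho$. Put
\[\psi_i=\min\{1,\varrho(\cdot,U_i)/\rho_1\},\qquad \Xi=(\psi_1-\psi_0,\dots,\psi_n-\psi_0).\]
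Since $\min_i\psi_i=0$ everywhere, we have $\psi_0=-\min(0,\Xi_1,\dots,\Xi_n)$. Therefore $|\psi_i(x)-\psi_i(y)|\leq2|\Xi(x)-\Xi(y)|$ for every $i$. Let $\pi$ be the coordinatewise retraction onto $[r/5,1-r/5]^n$, and define
\[g=\pi\circ h+\frac r{10}(\xi+\Xi).\]

Consider a $(\rho_1/4)$-chain of diameter greater than $\rho$, starting at a point $x\in U_i$. As long as $\psi_i<1/4$, the chain stays within $\rho_1/4$ of a single piece of $U_i$. So it contains a point $y$ with $\psi_i(y)\geq1/4$ and $\varrho(x,y)\leq(C_0+1)\rho_1$. Then $|\Xi(x)-\Xi(y)|\geq1/8$, and $|g(x)-g(y)|\geq r/80-Cr/A$ with $C$ independent of $A$. We fix $A$ so that this is at least $r/100$, and from now on absorb $A$ in the constants. We have obtained:
\begin{enumerate}[label=(G\arabic*)]
\item $g$ takes values in $[0,1]^n$, is $(Cr/\delta)$-Lipschitz, and satisfies $|g-h|\leq2r/5$; for each $x$, the law of $g(x)$ has density at most $Cr^{-n}$;
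\item $g$ oscillates by at least $r/100$ on every $(\rho_1/4)$-chain of diameter greater than $\rho$.
\end{enumerate}

\medskip\noindent\emph{Step 2: moving the cores of the cubes.}
Apply Proposition \ref{covers}(1) at a scale $\delta/C\leq\rho$, so small that $g$ and $h$ oscillate by at most $r/1000$ on each cube $P$. For $x\in P$ put
\[t(x)=\frac{\varrho(x,X\setminus P)}{\tau\delta},\]
where $\tau=\tau(\eta)\leq1/100$ is chosen so that $\mu\{x\in P:t(x)<5\}\leq\eta\mu(P)$ for all $P$.

Let $\Omega_j=[0,1]^n\times\{1,\dots,m\}^j$. We regard sheets of level $j$ as subsets of $\Omega_j$, and $\nu$ as a measure on it. Let $G(S)\subset\Omega_j$ be the union of $S$ and its neighbours. Independently for each cube $P$, and independently of $\xi$, we draw the following data.
\begin{itemize}
\item A point $x_P\in P$ with law $\mu|_P/\mu(P)$. Write $S=S(x_P)$, and let $R$ be its box.
\item Given $x_P$, a point $y_P$, uniform among the points of $R$ at distance at least $r/4$ from its boundary.
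\item Given $x_P$, and independently of $y_P$, a point $(z_P,u_P)\in G(S)$. Its law $\lambda$ is specified in Step 3.
\end{itemize}
By a fixed rule, choose a section $\sigma_P$ that contains both $S$ and the sheet of $(z_P,u_P)$. For $x\in P$, writing $t=t(x)$, set
\[\tilde h(x)=\begin{cases}
g(x)&\text{if }t\leq1,\\
(2-t)g(x)+(t-1)y_P&\text{if }1\leq t\leq2,\\
y_P&\text{if }2\leq t\leq4,\\
(5-t)y_P+(t-4)z_P&\text{if }4\leq t\leq5,\\
z_P&\text{if }t\geq5.
\end{cases}\]
On rooms of level at most $j$, let $\tilde\sigma_x$ be $\sigma_{x_P}$ if $t<3$ and $\sigma_P$ if $t\geq3$. Let $F(x)\in\Omega_j$ be the point above $\tilde h(x)$ selected by this section. The points $g(x),y_P,z_P$ lie in the union of the boxes that touch $R$, which is convex, and both sections contain $S$. Hence
\begin{equation}\label{inG}
F(x)\in G(S(x_P))\qquad\text{for all }x\in P.
\end{equation}

On each cube, $\tilde h-g$ is $Cr/(\tau\delta)$-Lipschitz and $|\tilde h-g|\leq Cr\,t$. If $x$ and $x'$ are in different cubes, then $t(x)\leq\varrho(x,x')/(\tau\delta)$. So $\tilde h$ is $Cr/(\tau\delta)$-Lipschitz on $X$. On the other hand, $\tilde r/\tilde\delta=\Lambda^{1/s-1}r/\delta$. Since $s<1$, we can choose $\Lambda$, depending on $\eta$, so that (A1) holds for $\tilde h$ and $\tilde\delta\leq\min(\tau\delta,\rho_1/4)$.

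Let us check (A2) for the rooms of level at most $j$. Suppose $\varrho(x,x')\leq\tilde\delta$. If $x\in P$ and $x'\in P'\neq P$, then $t(x),t(x')\leq1$, and the two sections are $\sigma_{x_P}$ and $\sigma_{x_{P'}}$. We have $\varrho(x_P,x_{P'})\leq\delta$ and $\overline B(\tilde h(x),\tilde r)\subset\overline B(h(x_P),r)$, so (A2) for the old approximation applies. If $x$ and $x'$ are in the same cube and have different sections, then $2\leq t(x)\leq4$. In that case $\overline B(\tilde h(x),\tilde r)\subset R$, and both sections contain $S$, so they agree on the rooms that meet this ball.

\medskip\noindent\emph{Step 3: the choice of $\lambda$.}
With $\phi$ as in (A3), define
\[p(S,S')=\frac{r^\alpha}{10N}+\frac{\phi(S,S')}2\quad(S'\sim S),\qquad p(S,S)=\mu(X_S)-\sum_{S'\sim S}p(S,S').\]
These numbers lie between $r^\alpha/C$ and $Cr^\alpha$. Summing over $S'=S$ and $S'\sim S$, we have $\sum_{S'}p(S,S')=\mu(X_S)$ and $\sum_{S'}p(S',S)=\nu(S)$. Thus
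\[q_S=\frac1{\mu(X_S)}\sum_{S'}\frac{p(S,S')}{\nu(S')}\,\nu|_{S'}\]
is a probability measure on $G(S)$, its density with respect to $\nu$ lies between $r^{-\alpha}/C$ and $Cr^{-\alpha}$ there, and
\begin{equation}\label{mix}
\sum_S\mu(X_S)\,q_S=\nu.
\end{equation}

Fix $P$ and condition on $x_P$. We identify measures on $G(S)$ with their densities with respect to $\nu$. Let $\kappa_0,\kappa_1,\kappa_2$ be the proportions of $P$ on which $t\leq4$, $4<t<5$ and $t\geq5$, so that $\kappa_0+\kappa_1\leq\eta$. Splitting $P$ accordingly, we get
\[\frac1{\mu(P)}\Ex\big[F_*(\mu|_P)\,\big|\,x_P\big]=\lambda_0+\LL\lambda+\kappa_2\lambda.\]
Here $\lambda_0$ is a measure of mass $\kappa_0$ that does not depend on $\lambda$, and $\LL$ is a positive linear operator that multiplies masses by $\kappa_1$.

We estimate these terms. A convex combination of two independent random points of $\R^n$ whose densities are at most $b$ has density at most $2^nb$. Moreover, for a positive measure on $G(S)$, the supremum of its density is comparable to $m^j=r^{-\beta}$ times the supremum of the Lebesgue density of its projection to $[0,1]^n$. Using (G1), we obtain $\|\lambda_0\|_\infty\leq C\eta r^{-\alpha}$. Applying the same two remarks to the constant density $r^{-\alpha}$, whose mass is at most $C$, and using positivity, we obtain $\|\LL\|\leq C\eta$ on $L^\infty(G(S))$.

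Now fix $\eta$ small. By a Neumann series, the equation
\[\lambda_0+\LL\lambda+\kappa_2\lambda=q_S\]
has a solution with $\|\lambda-q_S\|_\infty\leq C\eta r^{-\alpha}$, which is therefore positive. Comparing masses shows that $\lambda$ is a probability measure. It depends on $x_P$ only through $S$ and $\sigma_{x_P}$, and it is the law we use in Step 2. Averaging over $x_P$, summing over $P$ and using \eqref{mix}, we find
\begin{equation}\label{mean}
\Ex[F_*\mu]=\sum_P\int_Pq_{S(x)}\,d\mu(x)=\nu.
\end{equation}

\medskip\noindent\emph{Step 4: the new digits.}
For a room $Q$ whose level is in $\{j+1,\dots,j+k\}$, let
\[Y_Q=\{x\in X:\dist(\tilde h(x),Q)<3\tilde r\}.\]
Then $\diam\tilde h(Y_Q)\leq10r/\ell\leq r/200$. We claim that the $\tilde\delta$-components of $Y_Q$ have diameter at most $\rho$. Indeed, a $\tilde\delta$-chain in $Y_Q$ of diameter greater than $\rho$ is not contained in one cube. In every cube that it meets, it therefore has a point with $t\leq1$, at which $\tilde h=g$. So $g$ oscillates on the chain by at most $r/200+2r/1000$, contrary to (G2).

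Fix an ordered finite Borel partition of $X$ into sets $W$ of diameter at most $\tilde\delta$. Draw uniform digits $\omega(W,Q)$, independent of each other and of the previous variables. For $x\in Y_Q$ put $\tilde\sigma_x(Q)=\omega(W,Q)$, where $W$ is the first set that meets the $\tilde\delta$-component of $x$ in $Y_Q$. For $x\notin Y_Q$ put $\tilde\sigma_x(Q)=1$.

If $Q$ meets $\overline B(\tilde h(x),\tilde r)$ and $\varrho(x,x')\leq\tilde\delta$, then $x$ and $x'$ are in the same component of $Y_Q$. This completes the proof of (A2).

Let $\tilde S(x)=\tilde\sigma_x[\tilde h(x)]$. Given the variables of Steps 1 and 2, the last $k$ digits of $\tilde S(x)$ are independent and uniform. So \eqref{mean} gives
\begin{equation}\label{mean2}
\Ex\,\mu\{x:\tilde S(x)=T\}=\nu(T)\qquad\text{for every sheet $T$ of level $j+k$.}
\end{equation}
By \eqref{inG} and \eqref{near}, $\tilde S(x)$ always lies in a sheet at most two steps away from $S(x)$.

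\medskip\noindent\emph{Step 5: selecting an outcome.}
Our independent variables are attached to the points $p$, the cubes $P$ and the sets $W$. The component of $x$ in $Y_Q$ is determined by the restriction of $\tilde h$ to $\overline B(x,\rho+\tilde\delta)$. Hence $\tilde S(x)$ depends only on variables attached to objects contained in $B(x,\delta/2)$. For sheets $S$ of level $j$ and $T$ of level $j+k$, put
\[e(S,T)=\mu\{x\in X_S:\tilde S(x)=T\}-\Ex\,\mu\{x\in X_S:\tilde S(x)=T\}.\]
Since $\tilde S(x)$ and $\tilde S(x')$ are independent when $\varrho(x,x')>\delta$,
\[\sum_T\Ex\,e(S,T)^2\leq(\mu\otimes\mu)\{(x,x')\in X_S^2:\varrho(x,x')\leq\delta\}\leq C\delta_*^{s\alpha}r^{2\alpha}.\]
So the event $\max_T|e(S,T)|>\varepsilon r^\alpha$ has probability at most $C\delta_*^{s\alpha}\varepsilon^{-2}$. By \eqref{near}, it is independent of the family of corresponding events for all the other sheets that are not neighbours of $S$. Given $\varepsilon$, we take $\delta_*$ so small that the local lemma applies. It provides an outcome with $|e(S,T)|\leq\varepsilon r^\alpha$ for all $S$ and $T$.

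For fixed $S$, the function $e(S,\cdot)$ has sum zero. It is supported on the sheets of level $j+k$ that lie in sheets at most two steps away from $S$. There are at most $C\Lambda^\alpha$ of these, and they form a connected family by Lemma \ref{connected}. Using a spanning tree of this family, we write $e(S,\cdot)=\dv\phi_S$ with $|\phi_S|\leq C\Lambda^\alpha\varepsilon r^\alpha$. Each pair of neighbours is used by at most $C$ of the flows $\phi_S$. By \eqref{mean2}, the flow $\tilde\phi=\sum_S\phi_S$ satisfies
\[\mu\{x:\tilde S(x)=T\}=\nu(T)+\dv\tilde\phi(T),\qquad|\tilde\phi|\leq C\Lambda^{2\alpha}\varepsilon\,\tilde r^\alpha.\]
This is (A3) if $\varepsilon$ is small enough in terms of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{step} yields approximations of levels $0,k,2k,\dots$, with sheets $S_i(x)$. Choose $f_i(x)\in S_i(x)$. Since neighbours are at distance zero, \eqref{sheetsize} gives $D(f_i(x),f_{i+1}(x))\leq6\ell^{-ik}$. So $f_i$ converges uniformly to a map $f:X\to E$. By \eqref{near},
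\[\varrho(x,x')\leq\delta_*\ell^{-ik/s}\quad\Longrightarrow\quad D(f(x),f(x'))\leq C\ell^{-ik}.\]
Thus $f$ is $s$-H\"older for $\varrho$. By (A3), every sheet of level $ik$ is of the form $S_i(x)$, so the image of $f$ is dense.
\end{proof}

\section{Snowflakes are not minimal for looking down}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{A}]
We treat both claims together by allowing $Z$ to be a point, of dimension $0$. Let $E'=E_\alpha$ if $X$ is bounded, and let $E'$ be a weak tangent of $E_\alpha$ otherwise. By Theorem \ref{C} and Proposition \ref{facts}, $X\succeq E'$, and so $Z\times X\succeq Z\times E'$.

Suppose that $Z\times X$ is minimal. Then $Z\times E'\succeq Z\times X$. Taking the product of such a map with identity maps, we can replace factors $E'$ by factors $X$, one at a time. By transitivity,
\[Z\times(E')^k\succeq Z\times X^k\qquad\text{for every }k\in\N.\]
Fix $k>\dim Z$. Since $\alpha\geq1$, Proposition \ref{BPI} shows that every ball of small radius in $E_\alpha$ contains a segment of comparable length, and this passes to weak tangents. So Lemma \ref{blowup} applies with $K=[0,1]^k$. It gives an $M$-regular blow-up $d$ of $Z\times X^k$ on this cube. After passing to a subsequence, we have $d=\max(d_1,d_2)$, where $d_1$ is a blow-up of $Z$ and $d_2$ is a blow-up of $X^k$.

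The space $X^k$ is a snowflake, say with exponent $s$. Cutting the segment $[p,q]$ into $i$ equal parts gives
\[d_2(p,q)^{1/s}\leq Ci\,\big(|p-q|/i\big)^{1/s},\]
which tends to $0$ as $i\to\infty$. Hence $d=d_1$. By the Ahlfors regularity of $Z$, for $t<1$ the cube is then covered by $Ct^{-\dim Z}$ sets of $d$-diameter less than $t$. Since $d$ is $M$-regular, every $t$-separated subset of $[0,1]^k$ has at most $CMt^{-\dim Z}$ points. This is false for small $t$, because $k>\dim Z$.
\end{proof}

For the spaces of \cite{JR}, the proof also identifies a minimal space lying below them.

\begin{coro}
The space $(\R^N,\sum_k|x_k-y_k|^{s_k})$, with $0<s_k\leq1$, looks down on $E_\alpha$, where $\alpha=\sum_k1/s_k$. In particular it looks down on $\R^\alpha$ when $\alpha$ is an integer.
\end{coro}

\begin{proof}
We may assume that some $s_k$ is less than $1$. The space is then $\R^i\times X$, where $X$ is a snowflake of dimension $\alpha-i>1$. By Theorem \ref{C}, a compact subset of it has a Lipschitz map onto $[0,1]^i\times E_{\alpha-i}$. Adding coordinates can only decrease the functions $w_j$, so the identity of $\Omega$ induces a Lipschitz map of this product onto $E_\alpha$.
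\end{proof}

Finally, we record that the answer to the question of Li and Schul is positive in dimension one.

\begin{coro}\label{dimone}
Every BPI space $X$ of dimension $1$ looks down on $\R$. It is minimal if and only if it contains a rectifiable set of positive measure.
\end{coro}

\begin{proof}
Suppose that, for some $c>0$ and all small $r$, every $cr$-chain in $X$ has diameter less than $r$. Then a weak tangent of $X$ is uniformly disconnected, hence biLipschitz equivalent to an ultrametric space \cite[Chapter 15]{DS}. It is thus a snowflake, and it looks down on $\R$ by Theorem \ref{C}. If there is no such $c$, some weak tangent contains a nontrivial continuum, which a distance function maps onto an interval. In both cases $X\succeq\R$. Since $\R$ is minimal, $X$ is minimal exactly when $\R\succeq X$, which is the stated condition.
\end{proof}

\end{document}
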